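# Lines and categorical Torelli theorems for del Pezzo threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feyzbakhsh, Liu and Zhang proved that an equivalence between Kuznetsov components of del Pezzo threefolds of Picard rank one and degree $2\le d\le 4$ preserves the gluing object, up to explicit auto-equivalences. We give a short proof. It rests on one observation: the projections of skyscraper sheaves are exactly the cones of the non-zero morphisms from the ideal sheaf of a line to its own rotation. The same idea gives short proofs of (i) their Brill–Noether reconstruction and (ii) their lifting theorem for Fourier–Mukai equivalences.

## 1. Introduction

Fix a smooth complex del Pezzo threefold $Y$ of Picard rank one and degree $d\ge2$. Its Kuznetsov component is defined by
$$\mathrm D^b(Y)=\langle \mathcal Ku(Y),\mathcal O,\mathcal O(1)\rangle=\langle \mathcal Ku(Y),\mathcal Q,\mathcal O\rangle,$$
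where $\mathcal Q$ is the kernel of the evaluation map $H^0(\mathcal O(1))\otimes\mathcal O\to\mathcal O(1)$. Write $i^*$ and $i^!$ for the left and right adjoints of the inclusion of $\mathcal Ku(Y)$. The *rotation functor* is the auto-equivalence $\mathbf O(E)=\mathbf L_{\mathcal O}(E(1))$, and the *gluing object* is $G=i^!\mathcal Q$.

For $d=4$ we have $\mathcal Ku(Y)\simeq \mathrm D^b(C)$ with $C$ a curve of genus two, and $T_L$ denotes tensoring by $L\in\operatorname{Pic}^0(C)$. Primes refer to a second threefold $Y'$.

Our main purpose is to reprove [FLZ, Theorem 1.1].

**Theorem 1.1** (Theorem 4.1). *Suppose $Y$ and $Y'$ have degree $2\le d\le4$, and let $\Phi\colon\mathcal Ku(Y)\to\mathcal Ku(Y')$ be any exact equivalence.*

*(i) For $d=2,3$, exactly one pair of integers $n_1,n_2$ with $0\le n_1<d$ satisfies*
$$\Phi(G)\cong\mathbf O^{n_1}(G')[n_2].$$

*(ii) For $d=4$, there are integers $n_1,n_2$ and $L\in\operatorname{Pic}^0(C')$ with*
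$$\Phi(G)\cong\mathbf O^{n_1}T_L(G')[n_2].$$
*The integers are unique. The bundle $L$ is unique up to 2-torsion line bundles, all of which fix $G'$.*

The uniqueness clauses correct those in the arXiv text of [FLZ], which allows $0\le n_1<2d$ in (i) and asserts that $T_L$ is unique in (ii). For $d=2,3$ we have $\mathbf O^d(G')\cong G'[d-1]$ by (2.1), so the larger range contains exactly two solutions. For $d=4$ there are exactly sixteen choices of $L$.

For $d=2,3$, the proof in [FLZ] uses wall-crossing classifications of the stable objects of classes $[G]$ and $[i^*\mathcal O_p]$. It then needs instanton sheaves and the singularities of a moduli space for $d=2$, and the rational curves on a moduli space for $d=3$. For $d=4$ it uses the uniqueness of the second Raynaud bundle.

We use none of these. Say that $\Phi$ *respects lines* if there is a bijection $\ell\mapsto\ell'$ between the lines of $Y$ and of $Y'$ such that
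$$\Phi(\mathcal I_\ell)\cong\mathcal I_{\ell'}\qquad\text{and}\qquad\Phi(\mathbf O\mathcal I_\ell)\cong\mathbf O\mathcal I_{\ell'}.$$
The argument has three steps.

1. After composition with the auto-equivalences in the theorem, $\Phi$ respects lines.
2. The cones of the non-zero maps $\mathcal I_\ell\to\mathbf O\mathcal I_\ell$ are the objects $i^*\mathcal O_p[-1]$ with $p\in\ell$. Hence $\Phi$ preserves points, and $\Phi(G)$ has the same derived fibres as $G$.
3. This forces $\mathcal H^{-1}(\Phi G)\cong\mathcal O(-1)$. Adjunction gives a map $G'\to\Phi(G)$, and the same construction for $\Phi^{-1}$ gives its inverse.

Stability conditions enter only in the first step, for $d=2,3$, through Theorem 2.1. No Bridgeland moduli space is needed for Theorem 1.1 or for the following consequence.

**Corollary 1.2** (Corollary 4.3). *If $2\le d\le4$ and $\mathcal Ku(Y)\simeq\mathcal Ku(Y')$, then $Y\cong Y'$.*

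### I. Brill–Noether reconstruction

Allowing two different lines in step 2 gives [FLZ, Theorem 1.2].

**Theorem 1.3** (Theorem 5.1). *For $d\ge2$ and any Serre-invariant stability condition $\sigma$, the map $p\mapsto i^*\mathcal O_p$ identifies $Y$ with the reduced locus*
$$\mathcal{BN}_Y=\{F\in\mathcal M_\sigma(\mathcal Ku(Y),[i^*\mathcal O_p]) : \hom(F[k],G)\ge d+1\text{ for some }k\}.$$

### II. Exact equivalences

We also recover [FLZ, Theorem 1.4], and with it the group of Fourier–Mukai auto-equivalences (Corollary 6.2).

**Theorem 1.4** (Theorem 6.1). *For $2\le d\le4$, a Fourier–Mukai equivalence $\Phi\colon\mathcal Ku(Y)\to\mathcal Ku(Y')$ with $\Phi(G)\cong G'$ is induced by a unique isomorphism $Y\to Y'$.*

The results of [FLZ] on index one threefolds and on instanton sheaves are not treated here.

### Related work

The idea of testing $G$ against the objects $i^*\mathcal O_p$ is due to [FLZ]. Other close work is as follows.

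- **$d=2$.** Categorical Torelli was proved for general $Y$ in [APR], and for all $Y$ in [BP] by Hodge theory. The embedding of $Y$ into the moduli space of Theorem 1.3 comes from [APR].
- **$d=3$.** Categorical Torelli is due to [BMMS]; see also [PY, BBF+]. The Fourier–Mukai auto-equivalences were also found in [Liu], whose comparison of kernels we follow in Section 6. Step 2 is a categorical analogue of Beauville's recovery of the cubic from the theta divisor of differences of lines [Be]. Stable objects are described as extensions of smaller ones in [LLPZ]. For methods using Hochschild cohomology, see [LZ] and its references.
- **$d=4$.** Step 2 corresponds to the classical description of the lines on $Y$ as spaces of extensions of line bundles on $C$; see [K3, Section 5].

Proposition 3.3 also follows from [PY, Theorem 1.1] and Theorem 2.1. We prove it directly, by a Chern class argument in the manner of Mukai [Mu]. Lemma 5.2 is a version of a lemma in [LLPZ, Section 2.2].

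### Organization of the article

Section 2 collects background, and Section 3 studies the objects attached to lines. Theorem 1.1 and Corollary 1.2 are proved in Section 4. Sections 5 and 6 prove Theorems 1.3 and 1.4.

## 2. Background: Kuznetsov components and stability conditions

Functors are exact and $\mathbb C$-linear, and $E|_Z$ denotes derived restriction. Put $V=H^0(\mathcal O(1))$, a space of dimension $d+2$. For $d=2$, the morphism $\pi\colon Y\to\mathbb P^{d+1}$ is a double cover branched over a smooth quartic, with involution $\tau$. For $d=3,4$, it embeds $Y$ as a cubic or as an intersection of two quadrics.

A *line* is a smooth rational curve of degree one. Its normal bundle has degree zero, and its ideal sheaf lies in $\mathcal Ku(Y)$. Lines cover $Y$, and their Hilbert scheme is projective of pure dimension two [KPS, Section 2].

### 2.1. Kuznetsov component

By [K1, Lemmas 4.1 and 4.2] and [K4, Corollary 4.6], the Serre functor of $\mathcal Ku(Y)$ is $S=\mathbf O^{-2}[3]$, and
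$$S=\tau[2]=\mathbf O^2[1]\quad(d=2),\qquad\qquad \mathbf O^3=[2],\ \ S=\mathbf O[1]\quad(d=3).\tag{2.1}$$

The numerical Grothendieck group $\mathcal N$ of $\mathcal Ku(Y)$ embeds in $H^*(Y,\mathbb Q)$ by the Chern character. It has basis $\mathbf v=[\mathcal I_\ell]$, $\mathbf O\mathbf v$ [K2, Section 3], and Riemann–Roch gives
$$\chi(x,x)=-a^2+(d-2)ab-b^2\ \ \text{for }x=a\mathbf v+b\,\mathbf O\mathbf v,\qquad \mathbf O^{-1}\mathbf v+(d-2)\mathbf v+\mathbf O\mathbf v=0.\tag{2.2}$$
For $d=2,3$, the solutions of $\chi(x,x)=-1$ are therefore the $2d$ distinct classes $\pm\mathbf O^j\mathbf v$ with $0\le j<d$.

For any lines $\ell,m$ we have $\chi(\mathcal I_\ell,\mathcal I_m)=-1$ and $\operatorname{Ext}^3(\mathcal I_\ell,\mathcal I_m)=\operatorname{Hom}(\mathcal I_m,\mathcal I_\ell(-2))^\vee=0$. Hence
$$\operatorname{Ext}^1(\mathcal I_\ell,\mathcal I_m)\ne0.\tag{2.3}$$

### 2.2. Bridgeland stability conditions

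All stability conditions are numerical, and $\phi$ denotes the phase. A stability condition is *Serre-invariant* if $S$ preserves its $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-orbit.

**Theorem 2.1** ([BLMS, Theorem 6.8], [PY, Corollary 5.5 and Lemma 6.1], [FP, Proposition 3.4]). *For $d=2,3$, the category $\mathcal Ku(Y)$ has a Serre-invariant stability condition. With respect to it:*

*(a) every non-zero object $E$ with $\operatorname{ext}^1(E,E)\le3$ is stable;*

*(b) if $d=3$ and $E$ is stable, then $\phi(SE)<\phi(E)+2$.*

Whenever all the $\mathcal I_\ell$ are stable, they have the same phase. Indeed, their phases differ by even integers, and by at most one because of (2.3).

### 2.3. Points, lines and the gluing object

Let $Z$ be a point or a line, and put $W_Z=H^0(\mathcal I_Z(1))\subset V$. Since $\mathrm R\Gamma(\mathcal I_Z)=0$ and $\mathrm R\Gamma(\mathcal I_Z(1))=W_Z$, there is a triangle
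$$W_Z\otimes\mathcal O\to\mathcal I_Z(1)\to i^*(\mathcal I_Z(1))\xrightarrow{\ \partial\ }W_Z\otimes\mathcal O[1].\tag{2.4}$$
Its third term is $\mathbf O\mathcal I_\ell=i^*(\mathcal O_\ell(1))[-1]$ for a line. For a point it is the *point object*
$$P_p:=i^*\mathcal O_p[-1].$$
Mapping (2.4) to the triangle $V\otimes\mathcal O\to\mathcal O(1)\to\mathcal Q[1]$ gives a morphism $c_Z\colon i^*(\mathcal I_Z(1))\to\mathcal Q[1]$. Its composite with $\mathcal Q[1]\to V\otimes\mathcal O[1]$ is $\partial$ followed by the inclusion $W_Z\subset V$.

We also have $\mathcal I_\ell=i^*\mathcal O_\ell[-1]$. Adjunction and Grothendieck duality give, naturally in $E\in\mathcal Ku(Y)$,
$$\begin{aligned}\operatorname{RHom}(\mathcal I_\ell,E)&=\mathrm R\Gamma(E|_\ell)[-1],\\ \operatorname{RHom}(\mathbf O\mathcal I_\ell,E)&=\mathrm R\Gamma(E|_\ell(-1))[-1],\\ \operatorname{RHom}(P_p,E)&=E|_p[-2].\end{aligned}\tag{2.5}$$

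**Lemma 2.2.** *We have $G\cong i^*(\mathcal O(-1))[1]$, and the adjunction unit lies in a triangle $\mathcal O(-1)[1]\to G\to\mathcal Q$. Moreover $\operatorname{End}(G)=\mathbb C$, $[G]=d\mathbf v$, and*
$$\begin{aligned}\operatorname{RHom}(\mathcal I_\ell,G)&=\mathbb C^d[-1],\\ \operatorname{RHom}(\mathbf O\mathcal I_\ell,G)&=\mathbb C[-1]\oplus\mathbb C[-2],\\ \operatorname{RHom}(P_p,G)&=\mathbb C[-1]\oplus\mathbb C^{d+1}[-2].\end{aligned}\tag{2.6}$$

*Proof.* We have $\operatorname{RHom}(\mathcal O,\mathcal O(-1))=0$ and $\operatorname{RHom}(\mathcal Q,\mathcal O(-1))=\mathrm R\Gamma(\mathcal O(-2))[1]=\mathbb C[-2]$. Mutation through the pair $(\mathcal Q,\mathcal O)$ thus gives a triangle
$$\mathcal O(-1)[1]\to i^*(\mathcal O(-1))[1]\to\mathcal Q.$$
By Serre duality $i^!$ kills $\mathcal O(-1)$, so the middle term is $G$.

Adjunction gives $\operatorname{End}(G)=\operatorname{Hom}(\mathcal O(-1)[1],G)=\mathbb C$. The triangle gives $\operatorname{ch}G=d-H^2=d\mathbf v$, where $H=c_1(\mathcal O(1))$. Finally, (2.6) follows from (2.5), because $G|_\ell\cong\mathcal O_\ell^d\oplus\mathcal O_\ell(-1)\oplus\mathcal O_\ell(-1)[1]$. ∎

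**Lemma 2.3.** *The map $\operatorname{Ext}^j(\mathcal O_p,\mathcal O_q)\to\operatorname{Ext}^j(P_p,P_q)$ is bijective for $j=0$ and injective for $j=1$. In particular, $P_p\cong P_q$ only if $p=q$.*

*Proof.* There is a triangle $R\to\mathcal O_q\to i^*\mathcal O_q$, where $R=[W_q\otimes\mathcal O\to\mathcal O(1)]$ is a complex of bundles in degrees $-1,0$. Hence $\operatorname{Ext}^j(\mathcal O_p,R)=H^{j-3}(R|_p)=0$ for $j\le1$. Now apply $\operatorname{Hom}(\mathcal O_p,-)$ and use adjunction. ∎

## 3. Lines on del Pezzo threefolds

### 3.1. Morphisms to a rotated line

**Proposition 3.1.** *Let $\ell,m$ be lines on $Y$. Then $\operatorname{Ext}^{<0}(\mathcal I_m,\mathbf O\mathcal I_\ell)=0$, and there is a linear map*
$$\eta\colon\operatorname{Hom}(\mathcal I_m,\mathbf O\mathcal I_\ell)\to H^0(\mathcal I_m\mathcal I_\ell(1))$$
*with the following properties.*

*(a) If $m\ne\ell$, then $\eta$ is injective.*

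*(b) If $m=\ell$, then $\ker\eta\cong H^0(\mathcal O_\ell(1))$. A non-zero section vanishing at $p\in\ell$ gives a morphism with cone $P_p$.*

*(c) If $\eta(u)\neq0$, then $\operatorname{RHom}(\operatorname{cone}(u),G)=\mathbb C^d[-2]$.*

*Proof.* Since $m$ has codimension two, $\operatorname{Hom}(\mathcal I_m,\mathcal O)=\mathbb C$, and each map $\mathcal I_m\to\mathcal I_\ell(1)$ is multiplication by some $s\in V$. So $\operatorname{Hom}(\mathcal I_m,\mathcal I_\ell(1))$ equals $V$ if $m=\ell$, and $W_\ell$ otherwise.

For a sheaf $E$, Grothendieck duality gives a natural map
$$\operatorname{Ext}^1(\mathcal I_m,E)\to\operatorname{Ext}^2(\mathcal O_m,E)=H^0(m,E|_m)\to H^0(E/\mathcal I_mE).\tag{3.1}$$
For $E=\mathcal O$ it is an isomorphism onto $\mathbb C$. Applying $\operatorname{Hom}(\mathcal I_m,-)$ to (2.4) therefore gives the vanishing of the negative Ext groups, and an exact sequence
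$$0\to W_\ell\to\operatorname{Hom}(\mathcal I_m,\mathcal I_\ell(1))\to\operatorname{Hom}(\mathcal I_m,\mathbf O\mathcal I_\ell)\xrightarrow{\ \eta\ }W_\ell\to\operatorname{Ext}^1(\mathcal I_m,\mathcal I_\ell(1)),$$
where $\eta(u)=\partial\circ u$. By naturality, the last arrow followed by (3.1) is reduction modulo $\mathcal I_m\mathcal I_\ell(1)$. So $\eta$ takes values in $H^0(\mathcal I_m\mathcal I_\ell(1))$.

The sequence proves (a), and shows that $\ker\eta=V/W_\ell=H^0(\mathcal O_\ell(1))$ when $m=\ell$. The morphism defined by $s\in V$ is $i^*(s\colon\mathcal I_\ell\to\mathcal I_\ell(1))$. As $i^*$ kills $\mathcal O$ and $\mathcal O(1)$, this is $i^*(s\colon\mathcal O_\ell\to\mathcal O_\ell(1))[-1]$. This proves (b).

If $\eta(u)\ne0$, then $c_\ell\circ u\colon\mathcal I_m\to\mathcal Q[1]$ is non-zero, since its composite to $V\otimes\mathcal O[1]$ is non-zero. By adjunction,
$$u^*\colon\operatorname{Ext}^1(\mathbf O\mathcal I_\ell,G)=\mathbb C\to\operatorname{Ext}^1(\mathcal I_m,G)=\mathbb C^d$$
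is injective. Part (c) follows from (2.6) and the long exact sequence. ∎

**Lemma 3.2.** *Let $2\le d\le4$.*

*(a) Every line satisfies $H^0(\mathcal I_\ell^2(1))=0$ and $\operatorname{ext}^1(\mathcal I_\ell,\mathcal I_\ell)\le3$.*

*(b) If $d=2$ and $m\ne\ell$, then $h^0(\mathcal I_m\mathcal I_\ell(1))\le1$.*

*Proof.* (a) Embed $Y$ in $\mathbb P=\mathbb P^{d+1}$ for $d=3,4$. For $d=2$, embed it in the smooth locus $\mathbb P$ of $\mathbb P(1,1,1,1,2)$. The line $\ell$ is cut out transversally in $\mathbb P$ by a basis of $W_\ell$, together with one equation of degree two if $d=2$. So in the conormal sequence
$$0\to N^\vee_{Y/\mathbb P}|_\ell\to N^\vee_{\ell/\mathbb P}\to\mathcal I_\ell/\mathcal I_\ell^2\to0$$
the middle term is $W_\ell\otimes\mathcal O_\ell(-1)$, with an extra summand $\mathcal O_\ell(-2)$ if $d=2$.

The left term is $\mathcal O_\ell(-4)$, $\mathcal O_\ell(-3)$ or $\mathcal O_\ell(-2)^2$, so its twist by $\mathcal O(1)$ has no sections. Hence $W_\ell$ injects into $H^0((\mathcal I_\ell/\mathcal I_\ell^2)(1))$, which is the first claim.

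The sequence also shows that $\mathcal I_\ell/\mathcal I_\ell^2\cong\mathcal O_\ell(a)\oplus\mathcal O_\ell(-a)$ with $0\le a\le2$. Since $\mathcal I_\ell|_\ell\cong\mathcal I_\ell/\mathcal I_\ell^2\oplus\mathcal O_\ell[1]$, formula (2.5) gives $\operatorname{ext}^1(\mathcal I_\ell,\mathcal I_\ell)=h^0(\mathcal I_\ell/\mathcal I_\ell^2)\le3$.

(b) Otherwise $H^0(\mathcal I_m\mathcal I_\ell(1))=W_\ell=W_m$. Then $\pi(m)=\pi(\ell)$, so $m=\tau(\ell)$. Let $p$ be a point where $\ell$ meets the ramification divisor. It lies on both lines, so two independent linear forms vanish to order two at $p$. Thus $d\pi_p$ has rank at most one. This is impossible, since $\pi$ is locally $(t_1,t_2,t_3)\mapsto(t_1,t_2,t_3^2)$. ∎

### 3.2. Recognising ideal sheaves of lines

Let $B$ be a resolution of the reduced Hilbert scheme of lines. Let $\rho\colon U\to B$ be the family of lines, and let $e\colon U\to Y$ be the evaluation map, of degree $\nu>0$. For $E\in\mathrm D^b(Y)$ put
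$$\Xi(E)=\mathrm R\rho_*\mathrm Le^*E.$$
The derived fibres of $\Xi(E)$ are the complexes $\mathrm R\Gamma(E|_\ell)$. If they all lie in degree zero, then $\Xi(E)$ is a vector bundle. By Grothendieck–Riemann–Roch, $\operatorname{ch}\Xi(E)\in H^*(B,\mathbb Q)$ depends linearly on $\operatorname{ch}E$. We have $\Xi(\mathcal O)=\mathcal O_B$ and $\Xi(\mathcal O(-1))=0$.

**Proposition 3.3.** *Let $d=2,3$. An object $E\in\mathcal Ku(Y)$ of class $\pm\mathbf v$ with $\operatorname{ext}^1(E,E)\le3$ is a shift of the ideal sheaf of a line.*

*Proof.* By Theorem 2.1(a) and Lemma 3.2(a), $E$ and all the $\mathcal I_\ell$ are stable. Shift $E$ so that it has their class and phase, and suppose it is isomorphic to none of them.

Then $\operatorname{Ext}^j(\mathcal I_\ell,E)=0$ for $j\le0$. For $j\ge2$ this group is dual to $\operatorname{Hom}(E[j],S\mathcal I_\ell)$. That vanishes by Theorem 2.1(b) if $d=3$, and because $S\mathcal I_\ell=\mathcal I_{\tau(\ell)}[2]$ if $d=2$. By (2.5), $\Xi(E)$ is a vector bundle.

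Let $c_1,c_2$ be the Chern classes of the rank two bundle $\mathcal U=\Xi(\mathcal O(1))$. From $d\mathbf v=(d+2)[\mathcal O]-[\mathcal O(1)]-[\mathcal O(-1)]$ we get
$$d\operatorname{ch}\Xi(E)=d-c_1-\tfrac12(c_1^2-2c_2).$$
So $\Xi(E)$ is a line bundle, and its relation $\operatorname{ch}_1^2=2\operatorname{ch}_2$ reads $(d+1)c_1^2=2d\,c_2$. The projective bundle formula gives $c_1^2-c_2=(e^*H)^3=d\nu$. Therefore
$$d(d+1)\nu=(d-1)c_2.$$

The bundle $\mathcal U$ is generated by $V$, so $c_2$ counts the lines on a general member of $|H|$. This is a smooth del Pezzo surface of degree $d$, with $56$ lines for $d=2$ and $27$ for $d=3$. We obtain $6\nu=56$ or $12\nu=54$, and neither has an integer solution. ∎

## 4. Uniqueness of the gluing object

We prove Theorem 1.1 in the following sharper form.

**Theorem 4.1.** *Let $2\le d\le4$. Every exact equivalence $\Phi\colon\mathcal Ku(Y)\to\mathcal Ku(Y')$ can be written as*
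$$\Phi\cong\mathbf O^{n_1}\circ T\circ\Phi_0[n_2],$$
*where $\Phi_0$ respects lines and $\Phi_0(G)\cong G'$. Here $0\le n_1<d$ and $T=\mathrm{id}$ if $d\le3$, while $T=T_L$ with $L\in\operatorname{Pic}^0(C')$ if $d=4$. The uniqueness assertions of Theorem 1.1 hold.*

The central step is common to all three degrees.

**Proposition 4.2.** *Let $2\le d\le4$, and suppose $\Phi$ respects lines. Then there is a bijection $f\colon Y(\mathbb C)\to Y'(\mathbb C)$ with $\Phi(P_p)\cong P_{f(p)}$, and $\Phi(G)\cong G'$.*

*Proof.* By Lemma 3.2(a), the map $\eta$ vanishes when $m=\ell$. Since lines cover $Y$, Proposition 3.1(b) shows that the point objects are exactly the cones of non-zero maps $\mathcal I_\ell\to\mathbf O\mathcal I_\ell$. Both $\Phi$ and $\Phi^{-1}$ preserve this description. Together with Lemma 2.3, this gives $f$.

Put $F=\Phi(G)$. By (2.5), $F|_q\cong\mathbb C[1]\oplus\mathbb C^{d+1}$ at every closed point $q\in Y'$. The differentials in a finite locally free model of $F$ therefore have constant rank. So $F$ has only two cohomology sheaves: a line bundle $\mathcal H^{-1}(F)\cong\mathcal O(a)$ and a vector bundle $\mathcal H^0(F)$.

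On a line $\ell'$, the complex $F|_{\ell'}$ has the direct summand $\mathcal O_{\ell'}(a)[1]$. By (2.5) and (2.6),
$$h^0(\mathcal O_{\ell'}(a))\le\hom(\mathcal I_{\ell'},F)=0,\qquad h^1(\mathcal O_{\ell'}(a-1))\le\operatorname{ext}^1(\mathbf O\mathcal I_{\ell'},F)=1.$$
Hence $a=-1$.

By Lemma 2.2 and adjunction, the truncation map $\mathcal O(-1)[1]\to F$ extends to a map $\alpha\colon G'\to F$. It is an isomorphism on $\mathcal H^{-1}$. Since all cohomology sheaves are locally free, $\alpha$ induces isomorphisms of the one-dimensional spaces $\operatorname{Ext}^1(P_q,-)=H^{-1}(-|_q)$.

The same argument for $\Phi^{-1}$ gives a map $G\to\Phi^{-1}(G')$. Applying $\Phi$ to it, we obtain $\beta\colon F\to G'$, which also induces isomorphisms on $\operatorname{Ext}^1(P_q,-)$. Thus $\beta\alpha$ and $\alpha\beta$ are non-zero. As $\operatorname{End}(G')=\operatorname{End}(F)=\mathbb C$, the map $\alpha$ is an isomorphism. ∎

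It remains to arrange that $\Phi$ respects lines, and to check uniqueness.

### 4.1. Degree two and three cases

*Proof of Theorem 4.1 for $d=2,3$.* By (2.2), we have $\Phi(\mathbf v)=\pm\mathbf O^{n_1}\mathbf v'$ for a unique $0\le n_1<d$. Replace $\Phi$ by $\mathbf O^{-n_1}\Phi$.

Proposition 3.3 and Lemma 3.2(a) give $\Phi(\mathcal I_\ell)\cong\mathcal I_{\ell'}[k_\ell]$. The integers $k_\ell$ have the same parity, and (2.3) gives $k_\ell\le k_m+1$ for all $\ell,m$. So they are all equal, and after a shift they are zero. Proposition 3.3, applied to the objects $\Phi^{-1}(\mathcal I_m)$, shows that $\ell\mapsto\ell'$ is bijective.

If $d=3$, then $\mathbf O=S[-1]$ commutes with every equivalence, so $\Phi$ respects lines.

If $d=2$, then $\Phi(\mathbf O\mathbf v)=\pm\mathbf O\mathbf v'$ by (2.2). Proposition 3.3, applied to $\mathbf O^{-1}\Phi(\mathbf O\mathcal I_\ell)$, gives $\Phi(\mathbf O\mathcal I_\ell)\cong\mathbf O\mathcal I_m[k]$ for some line $m\subset Y'$. Hence
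$$\operatorname{RHom}(\mathcal I_\ell,\mathbf O\mathcal I_\ell)\cong\operatorname{RHom}(\mathcal I_{\ell'},\mathbf O\mathcal I_m)[k].\tag{4.1}$$
For any two lines, Serre duality with $S=\mathbf O^2[1]$ reads
$$\operatorname{Ext}^j(\mathcal I_{\ell_1},\mathbf O\mathcal I_{\ell_2})^\vee\cong\operatorname{Ext}^{1-j}(\mathcal I_{\ell_2},\mathbf O\mathcal I_{\ell_1}).$$
By Proposition 3.1, these groups vanish unless $j=0,1$. With Lemma 3.2(a), it also shows that the left side of (4.1) is $\mathbb C^2\oplus\mathbb C^2[-1]$. So $k=0$ and $\hom(\mathcal I_{\ell'},\mathbf O\mathcal I_m)=2$. Proposition 3.1(a) and Lemma 3.2(b) now force $m=\ell'$. Thus $\Phi$ respects lines.

In both degrees Proposition 4.2 applies. For uniqueness, the class of $\mathbf O^{n_1}(G')[n_2]$ is $\pm d\,\mathbf O^{n_1}\mathbf v'$, which determines $n_1$. Then $n_2$ is determined, because the shifts of a non-zero bounded complex are pairwise non-isomorphic. ∎

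### 4.2. Degree four case

We use two known results.

- There is a Fourier–Mukai equivalence $\mathrm D^b(C)\simeq\mathcal Ku(Y)$ which, after a shift, matches the degree zero line bundles with the ideal sheaves of lines [K3, Theorem 5.1 and Lemma 5.5]. We identify the two categories in this way.
- Every equivalence $\mathrm D^b(C)\to\mathrm D^b(C')$ has the form $g_*(-)\otimes M[k]$, for an isomorphism $g\colon C\to C'$ and a line bundle $M$ [BO].

*Proof of Theorem 4.1 for $d=4$.* We have $\mathbf O^2=S^{-1}[3]=(-\otimes\omega_C^{-1})[2]$. So $\mathbf O$ has the above form with $k=1$ and $\deg M=-1$.

The morphism $Y\to\operatorname{Pic}(C)$, $p\mapsto\det P_p$, is constant because $H^1(\mathcal O_Y)=0$. Call its value $\Lambda^{-1}$. Taking determinants in the triangle $\mathcal I_\ell\to\mathbf O\mathcal I_\ell\to P_p$ gives $\deg\Lambda=-1$ and
$$\mathbf O(N)\cong\Lambda\otimes N^{-1}[1]\qquad\text{for all }N\in\operatorname{Pic}^0(C).\tag{4.2}$$
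It follows that an equivalence $g_*(-)\otimes M$ with $\deg M=0$ respects lines if and only if
$$M^{2}\cong\Lambda'\otimes g_*\Lambda^{-1}.\tag{4.3}$$

Choose $n_1,n_2$ so that $\mathbf O^{-n_1}\Phi[-n_2]=g_*(-)\otimes M_1$ with $\deg M_1=0$. Since $\operatorname{Pic}^0(C')$ is divisible, (4.3) has a solution $M$. Put $\Phi_0=g_*(-)\otimes M$ and $L=M_1\otimes M^{-1}$. By Proposition 4.2, this is the required factorisation.

For uniqueness, note that $G'$ is indecomposable of class $4\mathbf v'$. So it is a shift of a bundle of rank four and degree zero on $C'$. The slope and cohomological degree of $\mathbf O^{n_1}T_L(G')[n_2]$ therefore determine $n_1$ and $n_2$.

Dropping primes, it remains to show that $T_L(G)\cong G$ if and only if $L^2\cong\mathcal O_C$. If $L^2\cong\mathcal O_C$, then $T_L$ respects lines by (4.3), so it fixes $G$.

Conversely, suppose $T_L(G)\cong G$, and take $p\in\ell$. By (4.2), $T_L(P_p)$ is the cone of a non-zero map
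$$u\colon T_L\mathcal I_\ell\to\mathbf O(T_L^{-1}\mathcal I_\ell),$$
and $T_L^{\pm1}\mathcal I_\ell$ are ideal sheaves of lines. We have $\operatorname{RHom}(T_LP_p,G)\cong\operatorname{RHom}(P_p,G)$, so $\eta(u)=0$ by (2.6) and Proposition 3.1(c). By Proposition 3.1(a) the two lines coincide, which means $L\cong L^{-1}$. ∎

### 4.3. Categorical Torelli theorem

**Corollary 4.3.** *If $2\le d\le4$ and $\mathcal Ku(Y)\simeq\mathcal Ku(Y')$, then $Y\cong Y'$.*

*Proof.* By Theorem 4.1 there is an equivalence $\Phi$ that respects lines. Since $\mathbf O^2=S^{-1}[3]$, we have $\mathbf O\Phi\mathbf O^{-1}\cong\mathbf O^{-1}\Phi\mathbf O$, so this functor respects lines too. By Proposition 4.2, $\Phi$ preserves both $G$ and $\mathbf O^{-1}G$.

For $E\in\mathcal Ku(Y)$, the vanishing of $\mathrm R\Gamma(\mathcal Q)$ and of $\operatorname{RHom}(E(1),\mathcal O)$ gives
$$\operatorname{Hom}(\mathbf OE,\mathcal Q[1])=\operatorname{Hom}(E(1),\mathcal Q[1])=\operatorname{Hom}(E,\mathcal O).$$
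Thus $\mathbf O^{-1}G[1]\cong i^!\mathcal O$. By Lemma 2.2, $\operatorname{Hom}(G,i^!\mathcal O)=\operatorname{Hom}(\mathcal Q,\mathcal O)=V^\vee$. So $\Phi$ induces a linear isomorphism $\gamma\colon V^\vee\to V'^\vee$.

For $\lambda\in V^\vee$, the composite $\lambda[1]\circ c_p\colon P_p\to\mathcal O[1]$ is $\partial$ followed by $\lambda|_{W_p}$. As $\operatorname{Hom}(\mathcal I_p(1),\mathcal O)=0$, it vanishes exactly when $\lambda|_{W_p}=0$. In particular, $c_p$ spans $\operatorname{Ext}^1(P_p,G)$. Hence the maps $G\to i^!\mathcal O$ that kill $\operatorname{Ext}^1(P_p,G)$ form the line $W_p^\perp\subset V^\vee$, which is the point $\pi(p)$.

It follows that $\gamma(\pi(p))=\pi'(f(p))$ for all $p$. For $d\ge3$, this says that $\gamma$ maps $Y$ onto $Y'$. For $d=2$, the bijectivity of $f$ shows that $\gamma$ matches the points with a single preimage. So the branch quartics are projectively equivalent, and $Y\cong Y'$. ∎

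## 5. Brill–Noether reconstruction

In this section $2\le d\le5$, and $\sigma$ is any Serre-invariant stability condition. We need three further known results.

- The Serre-invariant stability conditions form a single orbit, which contains those constructed in [BLMS]; see [PY], [FP, Theorem 3.2] and [JLLZ]. Consequently the central charge is injective on $\mathcal N\otimes\mathbb R$, and $\mathbf O$ preserves stability and the order of phases.
- The stable objects of class $\pm\mathbf v$ are exactly the shifts of the sheaves $\mathcal I_\ell$ [PY, Theorem 1.1].
- The stack of stable objects of a given class and phase is a $\mathbb G_m$-gerbe over a separated algebraic space $\mathcal M_\sigma$ [BLM+].

**Theorem 5.1.** *The map $p\mapsto i^*\mathcal O_p$ is a closed immersion $Y\to\mathcal M_\sigma(\mathcal Ku(Y),[i^*\mathcal O_p])$ with image $\mathcal{BN}_Y$.*

*Proof.* **Step 1.** Let $\phi_j$ be the common phase of the objects $\mathbf O^j\mathcal I_\ell$. We claim that
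$$\phi_0<\phi_{-1}+1\le\phi_1<\phi_0+1.\tag{5.1}$$
The difference $\phi_1-\phi_0$ is not an integer, and it is positive by Proposition 3.1(b). If it exceeded one, then $\phi_2>\phi_0+2$. This contradicts
$$\operatorname{Hom}(\mathbf O^2\mathcal I_\ell,\mathcal I_\ell[2])=\operatorname{Ext}^1(\mathcal I_\ell,\mathcal I_\ell)^\vee\ne0.$$
So $\phi_0<\phi_1<\phi_0+1$. Applying $\mathbf O^{-1}$ gives $\phi_0<\phi_{-1}+1<\phi_0+1$. By (2.2), the class of $\mathbf O^{-1}\mathcal I_\ell[1]$ is $(d-2)\mathbf v+\mathbf O\mathbf v$, which gives the middle inequality.

**Step 2.** By Proposition 3.1(b) and Lemma 5.2 below, the objects $P_p$ are stable, of class $\mathbf O\mathbf v-\mathbf v$ and of a common phase. The Fourier–Mukai kernel of $i^*$ is a family of these objects, up to shift, so it defines a morphism $Y\to\mathcal M_\sigma$. By Lemma 2.3, this morphism is injective on points and on tangent vectors. Since $Y$ is proper, it is a closed immersion. Its image lies in $\mathcal{BN}_Y$ by (2.6).

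**Step 3.** Let $F$ be stable of class $\mathbf O\mathbf v-\mathbf v$, shifted so that $\phi_1<\phi(F)<\phi_0+1$. We show that $\operatorname{Hom}(\mathbf O\mathcal I_\ell,F)\neq0$ for some line $\ell$.

By (5.1), the group
$$\operatorname{Ext}^j(\mathbf O\mathcal I_\ell,F)=\operatorname{Hom}(F[j],\mathbf O^{-1}\mathcal I_\ell[3])^\vee$$
vanishes for $j<0$ and for $j\ge2$. If it also vanished for $j=0$ and every $\ell$, then $\Xi(F(-1))$ would be a vector bundle by (2.5). But $[F(-1)]=[\mathcal O]-[\mathcal O_p]-(d+1)[\mathcal O(-1)]$. So this bundle would have rank one, $\operatorname{ch}_1=0$ and $\deg\operatorname{ch}_2=-\nu\ne0$, which is impossible.

**Step 4.** By Lemma 5.2, the cone of a non-zero map $\mathbf O\mathcal I_\ell\to F$ is stable of class $-\mathbf v$, with phase in $(\phi_1,\phi_1+1)$. So it is $\mathcal I_m[1]$ for some line $m$. Thus $F$ is the cone of a map $u\colon\mathcal I_m\to\mathbf O\mathcal I_\ell$, which is non-zero because $F$ is indecomposable.

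If $F$ satisfies the Brill–Noether condition, then $\eta(u)=0$ by Proposition 3.1(c). Parts (a) and (b) then show that $F$ is a point object. ∎

**Lemma 5.2.** *Let $A_1,A_2$ be stable objects whose classes form a basis of $\mathcal N$, with $\phi(A_1)<\phi(A_2)<\phi(A_1)+1$. The cone $K$ of a non-zero map $A_1\to A_2$ is stable, with phase in $(\phi(A_1),\phi(A_1)+1)$.*

*Proof.* Work in the heart with phases in $(\phi(A_1),\phi(A_1)+1]$. There we have a non-split sequence
$$0\to A_2\to K\to A_1[1]\to0.$$
Let $r$ be the coefficient of $[A_2]$ in the given basis. On this heart $r$ is a non-negative integer, and it vanishes exactly on the semistable objects of maximal phase.

Since $r(K)=1$, a destabilising subobject of $K$ has $r=0$. It therefore contains a stable object $D$ of maximal phase. As $\operatorname{Hom}(D,A_2)=0$, the map $D\to A_1[1]$ is non-zero, hence an isomorphism. This splits the sequence, a contradiction. ∎

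## 6. Auto-equivalences of Kuznetsov components

An equivalence $\Phi$ is *of Fourier–Mukai type* if $\Phi\circ i^*\colon\mathrm D^b(Y)\to\mathrm D^b(Y')$ is a Fourier–Mukai functor.

**Theorem 6.1.** *Let $2\le d\le4$, and let $\Phi\colon\mathcal Ku(Y)\to\mathcal Ku(Y')$ be an equivalence of Fourier–Mukai type with $\Phi(G)\cong G'$. Then there is exactly one isomorphism $f\colon Y\to Y'$ with $\Phi\cong f_*|_{\mathcal Ku(Y)}$.*

*Proof.* In the factorisation of Theorem 4.1, uniqueness forces $n_1=n_2=0$, and $L^2\cong\mathcal O_{C'}$ if $d=4$. So $\Phi$ respects lines. Let $f$ be the bijection of Proposition 4.2.

The kernel of $\Phi\circ i^*$ is a family over $Y$ with fibres $i'^*\mathcal O_{f(p)}$. Since $Y$ is reduced, its classifying morphism factors through the closed immersion of $Y'$ given by Theorem 5.1. Thus $f$ is a bijective morphism of smooth complex varieties, hence an isomorphism.

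The kernel of $i'^*\circ f_*$ has the same classifying morphism. So the two kernels differ by a line bundle on $Y$:
$$\Phi\circ i^*\cong i'^*\circ f_*(-\otimes\mathcal O(a)).$$
The left side kills $\mathcal O$ and $\mathcal O(1)$. Hence $\mathcal O_{Y'}(a)$ and $\mathcal O_{Y'}(a+1)$ lie in $\langle\mathcal O_{Y'},\mathcal O_{Y'}(1)\rangle$, and their Chern characters force $a=0$. Restricting to $\mathcal Ku(Y)$ gives $\Phi\cong f_*$. The uniqueness of $f$ follows from Lemma 2.3. ∎

**Corollary 6.2.** *For $d=2,3$, the Fourier–Mukai auto-equivalences of $\mathcal Ku(Y)$ are generated by $\operatorname{Aut}(Y)$, $\mathbf O$ and $[1]$. For $d=4$ they are generated by these and the functors $T_L$.*

*Proof.* These generators and their inverses are of Fourier–Mukai type. Apply Theorem 6.1 to the factor $\Phi_0$ in Theorem 4.1. ∎

**Remark 6.3.** The Fourier–Mukai hypothesis holds automatically, by [LPZ] for $d=2$, [LLPZ] for $d=3$ and [BO] for $d=4$. The first two of these results are not used above.
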